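\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\Db}{\mathrm D^b}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}

\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mdef}[mthm]{Definition}
\newtheorem{mrem}[mthm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\begin{center}
{\bf\Large Jacobians of Halphen surfaces\\ and\\ derived equivalences of geometrically rational surfaces}
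\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compare a Halphen surface over a non-closed field with its Jacobians. As an application, we prove that derived equivalent geometrically rational surfaces over a field of characteristic zero are birational over that field.
\end{abstract}

\section*{Introduction}

This article compares a genus one fibration on a geometrically rational surface with its relative Picard varieties, keeping track of the Galois action. We use the comparison to show that the derived category of a geometrically rational surface determines its birational type.

Throughout, $k$ is a field of characteristic zero, $G=\Gal(\bar k/k)$, and $\bar V=V\otimes_k\bar k$. Surfaces are smooth, projective and geometrically connected. A \emph{Halphen surface} is a geometrically rational surface $Y$ with a relatively minimal genus one fibration $\varphi:Y\to\PP^1$. Let $F$ be the class of a fiber and $C$ the generic fiber. We have $F=-mK_Y$ for an integer $m\ge1$, the \emph{index} of $Y$. For $a\in\ZZ$, let $J^a(Y)$ be the relatively minimal model of the curve $\Pic^a_C$. Two facts form the background.

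\begin{enumerate}
\item[(I)] If $a$ is prime to the period of $C$, then $J^a(Y)$ is a Halphen surface of index $m$, and over $\bar k$ it is derived equivalent to $Y$ (\cite{Br}).
\item[(II)] In general $J^a(Y)$ and $Y$ are not isomorphic, even over $\bar k$ (\cite{Ue}).
\end{enumerate}

By (II), a birational map between $Y$ and $J^a(Y)$ cannot in general respect the fibrations. We shall find one by looking at the multiple fiber. If $m\ge2$, then $|-K_Y|$ consists of one curve $D$, and $mD$ is a fiber. We write Picard groups additively, and put
\[
\rho:\Pic\bar Y\to\Pic\bar D,\quad x\mapsto x|_D,\qquad\qquad \nu=\rho(D).
\]

\begin{mdef}
A Halphen surface is \emph{plain} if $m\ge2$, the curve $D$ is smooth, and every geometric fiber of $\varphi$ is irreducible.
\end{mdef}

Objects attached to a second surface $Y'$ will carry a prime.

\begin{mthm}\label{thm:period}
Let $Y$ be a plain Halphen surface, $H$ an ample divisor on $Y$, and $a$ an odd integer prime to $HF$. Then $Y'=J^a(Y)$ is plain. Moreover, let $\Delta\in(\Pic\bar Y)^G$ satisfy $\Delta D=a-1$. Then there are a $k$-isomorphism $f:D\to D'$ and a $G$-equivariant isometry $\mu:\Pic\bar Y\to\Pic\bar Y'$ such that $\mu(D)=D'$ and
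\begin{equation}\label{eq:period}
\rho'(\mu(x))=f_*\rho(x)-(x\Delta)\,\nu'\qquad\text{for all }x\in\Pic\bar Y.
\end{equation}
\end{mthm}

Over an algebraically closed field, the anticanonical data of these Jacobians were computed by Rains \cite{Ra}. What matters for us is the equivariance, together with the freedom to choose $\Delta$.

Our application concerns derived categories. Two smooth projective $k$-varieties are \emph{derived equivalent} if there is a $k$-linear exact equivalence between their bounded derived categories of coherent sheaves. Bondal and Orlov \cite{BO2} proposed to use this category in birational geometry. Geometrically rational surfaces over non-closed fields are the first case in which many birational types share one geometric birational type.

For these surfaces, Auel--Bernardara \cite{AB} and Bernardara--Durighetto \cite{BD} found birational invariants among the components of semiorthogonal decompositions. Elagin, Schneider and Shinder \cite{ESS} constructed canonical decompositions into pieces called atoms, and showed that the non-trivial atoms are birational invariants. These decompositions are built from the minimal model program of the surface. They therefore do not tell us whether the category alone determines the birational type. That is known when $-K_Y$ is ample (\cite{BO1}). Over an algebraically closed field, Kawamata \cite{Ka} showed that the only rational surfaces with non-isomorphic derived partners are Halphen surfaces, and there birationality is automatic. We settle the question over every field of characteristic zero.

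\begin{mthm}\label{thm:main}
Let $Y$ be a geometrically rational surface over a field $k$ of characteristic zero. Every smooth projective $k$-variety that is derived equivalent to $Y$ is birational to $Y$ over $k$.
\end{mthm}

In particular, rationality, stable rationality, unirationality and the non-trivial atoms of $Y$ depend only on $\Db(Y)$. So does the existence of a rational point, which is not a derived invariant of varieties in general (\cite{AAFH}).

\begin{mrem}
Theorem~\ref{thm:main} does not extend to all surfaces of negative Kodaira dimension. There are derived equivalent genus one curves $C_1\not\cong C_2$ (\cite{AKW}), and $C_1\times\PP^1$ is not birational to $C_2\times\PP^1$. We make no claim in positive characteristic, since our proof uses the specialization theorem of \cite{KT}.
\end{mrem}

There are four sections. In \S1 we collect facts on rational surfaces, Fourier--Mukai transforms and moduli of sheaves. Theorem~\ref{thm:period} is proved in \S2. In \S3 we show that a Halphen surface is birational to its Jacobians of degree prime to the period, and in \S4 we deduce Theorem~\ref{thm:main}.

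\section{Preliminaries}

\subsection{Geometrically rational surfaces}

\subsubsection{Minimal models}

By \cite{Is}, every geometrically rational surface $Y$ has a birational $k$-morphism onto a surface $Z$ of one of the following kinds:
\begin{itemize}
\item a conic bundle over a curve of genus zero;
\item a del Pezzo surface with $\rk(\Pic\bar Z)^G=1$.
\end{itemize}
In the second case $K_Z^2\neq7$, and $\bar Z\cong\PP^1\times\PP^1$ if $K_Z^2=8$. Every del Pezzo surface of degree $5$ is $k$-rational (\cite{SD}).

Let $n(Y)$ be the positive generator of $\{xK_Y\mid x\in(\Pic\bar Y)^G\}$.

\begin{lem}\label{lem:n}
We have $n(Y)\le6$. If $n(Y)=5$, then $Y$ is $k$-rational.
\end{lem}

\begin{proof}
The number $n(Y)$ divides $n(Z)$. For a conic bundle, $n(Z)$ divides $2$. For a del Pezzo surface of rank one, $n(Z)=K_Z^2$ if $K_Z^2\le6$, while $n(Z)=4$ in degree $8$ and $n(Z)=3$ in degree $9$. So $n(Y)=5$ forces $Z$ to be a del Pezzo surface of degree $5$.
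\end{proof}

\subsubsection{Brauer classes}\label{sss:brauer}

For a smooth projective geometrically connected $k$-variety $V$ there is an exact sequence
\[
\Pic V\longrightarrow(\Pic\bar V)^G\stackrel{\partial}{\longrightarrow}\Br k,
\]
compatible with pull-back. A Severi--Brauer variety of given dimension is determined by the value of $\partial$ on its hyperplane class. A form of $\PP^1\times\PP^1$ whose rulings are conjugate over a quadratic extension $k_1$ is the Weil restriction of a conic over $k_1$. The Brauer class of that conic is the value of $\partial$, taken over $k_1$, on the class of a ruling.

\subsubsection{Specialization}

\begin{thm}[Kontsevich--Tschinkel \cite{KT}]\label{thm:KT}
Consider two smooth projective schemes over $k[[\tau]]$ with geometrically connected fibers. If their generic fibers are birational over $k((\tau))$, then their special fibers are birational over $k$.
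\end{thm}

\subsection{Halphen surfaces}

For the following facts see \cite[Chapter 5]{CD}. Let $Y$ be a Halphen surface of index $m$. Then $\bar Y$ is a blow-up of $\PP^2$ at nine points, possibly infinitely near, and $\varphi$ is given by the pencil $|-mK_Y|$. If $m=1$, there is no multiple fiber. If $m\ge2$, then $mD$ is the only multiple fiber, $D$ has Kodaira type $\mathrm I_r$ with $r\ge0$, and $\nu$ has order $m$. Conversely, a rational surface with a smooth connected anticanonical curve whose normal bundle has order $m$ is a Halphen surface of index $m$. The multiplicity of the fiber over $t=b$ is the order of the class of $C$ in $H^1(\bar k((t-b)),\Pic^0_C)$.

The \emph{period} $\per(C)$ is the order of $[C]$ in $H^1(k(t),\Pic_C^0)$. It is also the least positive degree of a Galois invariant divisor class on $C$. The class of $\Pic^a_C$ is $a[C]$.

\begin{lem}\label{lem:jac}
\begin{enumerate}
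\item[(i)] If $a\equiv\pm b \pmod{\per(C)}$, then $J^a(Y)\cong J^b(Y)$. Also $J^1(Y)\cong Y$.
\item[(ii)] If $a$ is prime to $\per(C)$, then $J^a(Y)$ is a Halphen surface with the same index and period as $Y$. If $m\ge 2$, the two multiple fibers lie over the same point.
\item[(iii)] $\per(C)$ divides $m\,n(Y)$, and they are equal if $Y$ is plain.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from $[\Pic^a_C]=a[C]$ and $\Pic^{-a}_C\cong\Pic^a_C$.

For (ii) we may assume $a\ne0$, by (i). The Abel--Jacobi map $y\mapsto\cO(ay)$ is a dominant rational map $Y\dashrightarrow J^a(Y)$, so $J^a(Y)$ is geometrically rational by Castelnuovo's criterion. Multiplication by $a$ preserves the order of $[C]$ and the orders of its localizations.

For (iii), an invariant class $x$ has degree $xF=-m\,xK_Y$ on $C$, which gives the divisibility. Suppose that $Y$ is plain. By Tsen's theorem, the classes on $C$ that are invariant over $\bar k(t)$ form the group $\Pic(C_{\bar k(t)})=\Pic\bar Y/\ZZ D$. As $H^1(G,\ZZ)=0$, its $G$-invariant elements lift to $(\Pic\bar Y)^G$.
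\end{proof}

\begin{lem}\label{lem:plain}
Let $Y$ be plain. Every irreducible curve on $\bar Y$ with negative self-intersection is a $(-1)$-curve. Every class $x$ with $x^2=-1$ and $xD=1$ is the class of a $(-1)$-curve.
\end{lem}

\begin{proof}
A vertical irreducible curve has class $D$ or $mD$. A horizontal one meets $D=-K_Y$ positively, so its self-intersection is at least $-1$ by adjunction. This proves the first claim.

The class $x$ is effective by Riemann--Roch. Since $xD=1$, we have $x=E+jD$ with $E$ irreducible and horizontal and $j\ge0$. Then $E^2=-1-2j$, so $j=0$.
\end{proof}

\subsection{Fourier--Mukai transforms}

Our reference is \cite{Hu}. By Orlov's theorem, a $k$-linear equivalence between the derived categories of smooth projective varieties $V,V'$ is given by a kernel on $V\times V'$. The same kernel gives an equivalence in the opposite direction, and also after any extension of $k$. The varieties have the same dimension, and the equivalence preserves the Euler form $\chi(\,,)$.

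\begin{thm}[Bondal--Orlov, Bridgeland; see {\cite[Chapter 7]{Hu}}]\label{thm:crit}
Let $\dim V=\dim V'$, and let $\cL$ be a sheaf on $V\times V'$ that is flat over $V'$. Suppose that for all $y\neq z$ in $V'(\bar k)$ the sheaf $\cL_y$ is simple, $\cL_y\otimes\omega_V\cong\cL_y$, and $\Ext^i(\cL_y,\cL_z)=0$ for all $i$. Then $\cL$ is the kernel of an equivalence.
\end{thm}

\begin{lem}[see {\cite[Lemma 4.5 and Chapter 6]{Hu}}]\label{lem:supp}
Let $k=\bar k$. Let $P$ be the kernel of an equivalence $\Db(V')\to\Db(V)$ and $W$ its support. For $y\in V'$, let $P_y$ be the image of $\cO_y$.
\begin{enumerate}
\item[(i)] $W$ surjects onto $V$ and $V'$. Its fiber over $y$ is the support of $P_y$, and is connected.
\item[(ii)] On the normalization of any closed irreducible subvariety of $W$, the pull-backs of $K_V$ and $K_{V'}$ are $\mathbb Q$-linearly equivalent.
\item[(iii)] If some $P_y$ has zero-dimensional support, then over a dense open subset of $V'$ the set $W$ is the graph of a birational map.
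\end{enumerate}
\end{lem}

For a geometrically rational surface $Y$, the map $(\rk,c_1,\chi)$ is a $G$-equivariant isomorphism $K_0(\bar Y)\cong\ZZ\oplus\Pic\bar Y\oplus\ZZ$. In these coordinates Riemann--Roch reads
\begin{equation}\label{eq:euler}
\chi\bigl((r,c,e),(r',c',e')\bigr)=re'+r'e-rr'-cc'+r'\,cK_Y.
\end{equation}
For a smooth curve $D$ we identify $K_0(\bar D)$ with $\ZZ\oplus\Pic\bar D$ by rank and determinant.

\subsection{Jacobians as moduli spaces}

We need Bridgeland's construction \cite{Br} in families.

\begin{lem}\label{lem:moduli}
Let $R=k$ or $R=k[[\tau]]$. Let $\cY$ be a smooth projective $R$-scheme with a morphism to $\PP^1_R$ that makes each fiber over $\Spec R$ a Halphen surface. Let $H$ be ample on $\cY$ and let $a$ be prime to $HF$. Then there is a smooth projective $R$-scheme $\cY'$ with the following properties.
\begin{enumerate}
\item[(i)] Each fiber of $\cY'$ is a surface birational to $J^a$ of the corresponding fiber of $\cY$.
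\item[(ii)] The geometric points of a fiber of $\cY'$ parametrize pairwise non-isomorphic $H$-stable sheaves $L$ of class $(0,F,a)$, and $L\otimes\omega\cong L$ for each of them.
\item[(iii)] If $R=k$, there is a universal sheaf defined over $k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M$ be the projective moduli scheme over $R$ of semistable sheaves with Hilbert polynomial $(HF)j+a$ (\cite[Chapter 4]{HL}, \cite{La}). Since $a$ is prime to $HF$, all these sheaves are stable, and a universal sheaf exists (\cite[\S4.6]{HL}).

The relative $\Pic^a$ of the smooth fibers of $\cY\to\PP^1_R$ maps to $M$, injectively on geometric points. Let $\cY'$ be the reduced closure of the image. It is flat over $R$, with fibers of pure dimension two.

Let $L$ be a geometric point of $\cY'$. Then $c_1(L)=F$, so $\omega$ has degree zero on every component of the support of $L$. Thus $L\otimes\omega$ is stable, with the same Hilbert polynomial as $L$. By semicontinuity $\Hom(L,L\otimes\omega)\ne0$, so $L\otimes\omega\cong L$. Serre duality and $\chi(L,L)=0$ now give $\dim\Ext^1(L,L)=2$.

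This group is the tangent space to the fiber of $M$ at $L$. Hence the fibers of $\cY'$ are smooth. They are geometrically connected, because the generic one is. Each receives an injective morphism from an open subset of the corresponding $J^a$, and in characteristic zero this morphism is birational.
\end{proof}

\section{Proof of Theorem~\ref{thm:period}}

The integer $a$ is prime to $m$ and to $\per(C)$, since both divide $HF$. Let $Y'$ be the surface given by Lemma~\ref{lem:moduli} for $R=k$, and let $\cL$ be the universal sheaf on $Y\times Y'$.

\medskip\noindent
\emph{Step 1: $Y'$ is $J^a(Y)$, and it is plain.}
The Fitting support defines a morphism $\varphi':Y'\to|F|=\PP^1$ with generic fiber $\Pic^a_C$.

Over an integral fiber of $\varphi$, the points of $Y'$ are torsion free sheaves of rank one and Euler characteristic $a$ on an integral curve of arithmetic genus one. These sheaves are parametrized by an irreducible curve.

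Now let $L$ be a point of $Y'$ supported on $mD$. Multiplication by the equation of $D$ is a map $L\otimes\omega_Y\to L$ between isomorphic stable sheaves. It is nilpotent, so it is zero. Hence $L$ is a stable vector bundle on $D$ of rank $m$ and degree $a$. By \cite{At}, such bundles are parametrized bijectively by a smooth curve of genus one.

Thus all fibers of $\varphi'$ are irreducible. So $\varphi'$ is relatively minimal and $Y'=J^a(Y)$. By Lemma~\ref{lem:jac}(ii), $D'$ is the curve that parametrizes bundles on $D$. It has geometric genus one, so it is smooth.

\medskip\noindent
\emph{Step 2: two transforms.}
Let $L,L'$ be distinct points of $Y'$. By stability and Serre duality, $\Hom(L,L')=\Ext^2(L,L')=0$. Since $\chi(L,L')=0$, also $\Ext^1(L,L')=0$. By Theorem~\ref{thm:crit}, $\cL$ defines an equivalence $\Phi:\Db(Y)\to\Db(Y')$.

The sheaf $\cL|_{Y\times D'}$ is flat over $D'$, and the equation of $D$ kills it over the generic point of $D'$. It is therefore the push-forward of a vector bundle $\cV$ on $D\times D'$. By Theorem~\ref{thm:crit} again, $\cV$ defines an equivalence $\Phi_0:\Db(D)\to\Db(D')$. Base change and the projection formula give
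\begin{equation}\label{eq:res}
\Phi(\xi)|_{D'}=\Phi_0(\xi|_D)\qquad\text{for }\xi\in K_0(\bar Y).
\end{equation}
Both transforms act $G$-equivariantly on Grothendieck groups.

On pairs (rank, degree), $\Phi_0$ acts by a matrix in $\mathrm{SL}_2(\ZZ)$, because it preserves the Euler form. The image of $(r,d)$ has rank $ar+md$, so the first row of this matrix is $(a,m)$. It follows that
\begin{equation}\label{eq:matrix}
\Phi_0(-m,a)=(0,1).
\end{equation}

\medskip\noindent
\emph{Step 3: the isomorphism of curves.}
For $\lambda\in\Pic\bar D$ of degree $d$, the class $(-md,\ \lambda+d\rho(\Delta))\in K_0(\bar D)$ has degree $ad$. By \eqref{eq:matrix} we may write
\[
\Phi_0\bigl(-md,\ \lambda+d\rho(\Delta)\bigr)=(0,\theta(\lambda)),\qquad\deg\theta(\lambda)=d.
\]
The map $\theta:\Pic\bar D\to\Pic\bar D'$ is an injective $G$-equivariant homomorphism.

For a point $y\in\bar D$, the class $\theta(\cO(y))$ is the sum of $\det(\cV|_{\{y\}\times D'})$ and a class independent of $y$. So $y\mapsto\theta(\cO(y))$ is a morphism $f_0:\bar D\to\Pic^1\bar D'=\bar D'$. It is injective and $G$-equivariant, hence an isomorphism defined over $k$. Since points generate $\Pic\bar D$, we have $\theta=f_{0*}$.

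\medskip\noindent
\emph{Step 4: the isometry.}
For $x\in\Pic\bar Y$ put $d=xD$ and
\[
\xi(x)=(-md,\ x+d\Delta,\ 0)\in K_0(\bar Y),\qquad \mu_0(x)=c_1\bigl(\Phi(\xi(x))\bigr).
\]
Both maps are linear and $G$-equivariant. By \eqref{eq:res} and Step 3, the class $\Phi(\xi(x))$ has rank zero, and
\begin{equation}\label{eq:mu0}
\rho'(\mu_0(x))=f_{0*}\rho(x),\qquad \mu_0(x)D'=d.
\end{equation}
Applying \eqref{eq:euler} on $Y'$ and then on $Y$, we find
\[
\mu_0(x)^2=-\chi(\xi(x),\xi(x))=m^2d^2+(x+d\Delta)^2-mad^2=x^2+2d\,(x\Delta+\varepsilon d),
\]
where $2\varepsilon=\Delta^2+m(m-a)$. Here $\varepsilon$ is an integer, because $a$ is odd and $\Delta^2\equiv\Delta D=a-1\pmod 2$. Put
\[
\mu(x)=\mu_0(x)-(x\Delta+\varepsilon d)\,D'.
\]
Then $\mu(x)^2=x^2$ and $\mu(x)D'=xD$. Both Picard lattices are unimodular of rank $10$. So $\mu$ is a bijective isometry, and $\mu(D)=D'$. It is $G$-equivariant, and \eqref{eq:mu0} gives
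\[
\rho'(\mu(x))=f_{0*}\rho(x)-\varepsilon d\,\nu'-(x\Delta)\,\nu'.
\]
Let $f$ be $f_0$ followed by the translation by $-\varepsilon\nu'$. This translation is defined over $k$, and it adds $-\varepsilon d\nu'$ to a class of degree $d$. This proves \eqref{eq:period}. \qed

\section{Birational maps between Halphen surfaces and their Jacobians}

\subsection{Plain surfaces}

We start with a form of the classical Torelli theorem for anticanonical pairs.

\begin{lem}\label{lem:torelli}
Let $Z,Z'$ be del Pezzo surfaces of degree at most $6$, with smooth anticanonical curves $D,D'$ defined over $k$. Let $f:D\to D'$ be a $k$-isomorphism, and let $\mu:\Pic\bar Z\to\Pic\bar Z'$ be a $G$-equivariant isometry with $\mu(D)=D'$. Suppose that $\mu(x)|_{D'}=f_*(x|_D)$ for all $x$. Then $f$ extends to a $k$-isomorphism $Z\to Z'$.
\end{lem}

\begin{proof}
Choose disjoint $(-1)$-curves $e_i$ that contract $\bar Z$ to $\PP^2$, and let $h$ be the class of a line. The classes $\mu(e_i)$ are disjoint $(-1)$-curves that contract $\bar Z'$ to $\PP^2$, with line class $\mu(h)$.

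The curves $D,D'$ become plane cubics, embedded by the complete linear systems $h|_D$ and $\mu(h)|_{D'}$. So $f$ extends to a unique isomorphism of the two planes. It sends the point $e_i\cap D$ to the point $\mu(e_i)\cap D'$. Hence there is exactly one isomorphism $\bar Z\to\bar Z'$ that extends $f$ and induces $\mu$. By uniqueness it commutes with $G$.
\end{proof}

The next lemma plays the same role for conic bundles.

\begin{lem}\label{lem:conic}
Let $Y$ and $a$ be as in Theorem~\ref{thm:period}. Suppose that $Y$ has a $k$-morphism $\pi:Y\to B$ onto a smooth curve, with generic fiber a smooth conic. Then $Y'=J^a(Y)$ is birational to $Y$.
\end{lem}

\begin{proof}
Let $q\in(\Pic\bar Y)^G$ be the class of a geometric fiber of $\pi$, so that $qD=2$. Apply Theorem~\ref{thm:period} with $\Delta=\frac{a-1}2\,q$, and identify $D$ with $D'$ by $f$. Then $\rho'(\mu(x))=\rho(x)$ whenever $xq=0$.

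By Lemma~\ref{lem:plain}, each singular fiber of $\pi$ consists of two $(-1)$-curves, and $\mu$ carries $(-1)$-curves to $(-1)$-curves. Singular fibers exist, as $K_Y^2=0$. So the invariant class $\mu(q)$ defines a conic bundle $\pi':Y'\to B'$ over $k$. The double covers $D\to B$ and $D\to B'$ are both given by the complete linear system $\rho(q)$. This identifies $B$ with $B'$ over $k$.

If $e$ is a component of a singular fiber of $\pi$, then $e$ and $\mu(e)$ meet $D$ at the same point. Consequently, to each $\pi$-vertical divisor $V$ on $\bar Y$ there corresponds a $\pi'$-vertical divisor $V'$ of class $\mu(V)$ such that $V'|_D=V|_D$ as divisors.

We now compare the Brauer classes of the two generic conics. Choose divisors $S$ on $\bar Y$ and $S'$ on $\bar Y'$, not containing $D$, such that $Sq=1$ and $S'$ has class $\mu(S)$. The class $\nu'$ comes from a line bundle defined over $k$, namely the normal bundle of $D'$. So \eqref{eq:period} gives
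\begin{equation}\label{eq:S}
S'|_D=S|_D+N+\dv(u)
\end{equation}
with a divisor $N$ defined over $k$ and a function $u\in\bar k(D)^*$.

Let $k_1/k$ be a finite Galois extension over which $S$, $S'$, $u$ and the components of the singular fibers are defined. For $\sigma\in\Gal(k_1/k)$, the divisor $\sigma S-S$ has degree zero on the generic conic. So we may write
\[
\sigma S-S=V_\sigma+\dv(g_\sigma)
\]
with $V_\sigma$ vertical. As $\mu$ is equivariant, we also have $\sigma S'-S'=V'_\sigma+\dv(g'_\sigma)$ for some function $g'_\sigma$.

The class in $\Br k(B)$ of the generic fiber of $\pi$ is represented by the cocycle
\[
(\sigma,\sigma')\mapsto g_\sigma\cdot\sigma(g_{\sigma'})\cdot g_{\sigma\sigma'}^{-1}\in k_1(B)^*,
\]
and similarly for $\pi'$. Since $D$ dominates $B$, both cocycles can be computed after restricting the functions to $D$. Comparing divisors on $D$ and using \eqref{eq:S}, we get
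\[
g'_\sigma|_D=c_\sigma\cdot g_\sigma|_D\cdot\sigma(u)/u\qquad\text{with }c_\sigma\in k_1^*.
\]
The factors $\sigma(u)/u$ cancel in the cocycle. So the two cocycles differ by the coboundary of $(c_\sigma)$. The two generic conics are therefore isomorphic over $k(B)$.
\end{proof}

\begin{prop}\label{prop:plain}
Let $Y$ be plain, let $H$ be ample on $Y$, and let $a$ be prime to $30\,HF$. Then $Y'=J^a(Y)$ is birational to $Y$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:jac}(i), we may replace $a$ by $-a$ at any time.

By Lemma~\ref{lem:conic} we may assume that there is a birational morphism $Y\to Z$ onto a del Pezzo surface of rank one. Put $e=K_Z^2$. By Lemma~\ref{lem:plain}, this morphism contracts a $G$-stable set of disjoint $(-1)$-curves $E_1,\dots,E_e$. It maps $D$ isomorphically onto an anticanonical curve of $Z$.

Suppose that $\Delta$ is as in Theorem~\ref{thm:period}. Then the $\mu(E_i)$ form a $G$-stable set of disjoint $(-1)$-curves on $\bar Y'$. Let $Y'\to Z'$ be their contraction. The image of $D'$ is a smooth anticanonical curve of self-intersection $e$. A curve disjoint from it would have negative self-intersection and would lift to a vertical curve on $\bar Y'$, which is impossible. So $Z'$ is a del Pezzo surface of degree $e$, and $\mu$ restricts to an isometry $\Pic\bar Z\to\Pic\bar Z'$. There are three cases.

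\medskip\noindent
\emph{Case 1: $e\in\{1,2,3,4,6\}$.}
The only units modulo $e$ are $\pm1$, so we may assume $a\equiv1\pmod e$. Take
\[
\Delta=\frac{a-1}{e}\,(E_1+\dots+E_e).
\]
This class is orthogonal to $\Pic\bar Z$. By \eqref{eq:period} and Lemma~\ref{lem:torelli}, $Z\cong Z'$.

\medskip\noindent
\emph{Case 2: $e\in\{8,9\}$.}
Here $n(Y)$ divides $4$ or $3$. We may assume $a\equiv1\pmod{n(Y)}$, so that some $\Delta$ exists.

Let $k_1=k$ and let $x$ be the class of a line if $e=9$. If $e=8$, let $x$ be the class of a ruling and $k_1$ its field of definition. Since $\partial\nu'=0$, formula \eqref{eq:period} gives the following equalities in $\Br k_1$:
\[
\partial\mu(x)=\partial\rho'(\mu(x))=\partial\rho(x)=\partial x .
\]
By \S\ref{sss:brauer}, $Z\cong Z'$.

\medskip\noindent
\emph{Case 3: $e=5$.}
The surface $Y$ is $k$-rational, and $n(Y)$ is $1$ or $5$. If $n(Y)=1$, then some $\Delta$ exists, so $Z'$ has degree $5$ and is $k$-rational. If $n(Y)=5$, then $n(Y')=5$ by Lemma~\ref{lem:jac}(ii) and (iii), since $Y'$ is plain. So $Y'$ is $k$-rational by Lemma~\ref{lem:n}.
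\end{proof}

\begin{exa}
Let $X$ be a del Pezzo surface of degree one. Let $D$ be a smooth anticanonical curve, with origin $o$ at the base point of $|-K_X|$. Let $x\in D(k)$ have order $m\ge2$, and suppose that the blow-up $Y$ of $X$ at $x$ is plain. Then $\per(C)=m$.

For $a$ prime to $m$, Case 1 shows that $J^a(Y)$ is the blow-up of the same surface $X$ at a point $x'\in D(k)$. Here $\nu=\cO(o-x)$ and $\nu'=\cO(o-x')$. Formula \eqref{eq:period}, applied to the class $D$, gives $a\nu'=f_*\nu$. So $x'$ is the point of order $m$ with $ax'=x$. Passing to a Jacobian only moves the center of the blow-up.
\end{exa}

\subsection{Deformation to plain surfaces}

\begin{lem}\label{lem:deform}
Let $Y$ be a Halphen surface of index $m\ge2$. There is a smooth projective scheme $\cY$ over $R=k[[\tau]]$, with a morphism to $\PP^1_R$, whose special fiber is $\varphi:Y\to\PP^1$ and whose generic fiber is a plain Halphen surface of index $m$.
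\end{lem}

\begin{proof}
As $-K_Y$ is effective, $H^0(\Omega^1_Y\otimes\omega_Y)\subset H^0(\Omega^1_Y)=0$. Thus $H^2(T_Y)=0$. Also $H^2(\cO_Y)=0$. So $Y$ has a projective miniversal deformation over $\Sigma=\Spec k[[s_1,\dots,s_r]]$.

Since $h^0(-K_Y)=1$ and the higher cohomology of $-K_Y$ vanishes, $D$ extends uniquely to a family of anticanonical curves over $\Sigma$. These curves have at most nodes. Their normal bundles define a section $\nu$ of the relative $\Pic^0$, which is a smooth separated group scheme of relative dimension one. Let $T\subset\Sigma$ be defined by $m\nu=0$. We claim that
\begin{enumerate}
\item[(a)] $T$ is regular;
\item[(b)] over the generic point of $T$, the curve $D$ is smooth;
\item[(c)] the geometric generic fiber over $T$ contains no $(-2)$-curve.
\end{enumerate}

These assertions can be checked over $\bar k$. Let $\cP$ be the smooth irreducible variety that parametrizes sequences of nine blow-ups of $\PP^2$. Exceptional curves are stable under deformation and $\PP^2$ is rigid, so the universal family over $\cP$ is versal at each point.

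Let $\cP^0\subset\cP$ be the open set on which $|-K|$ consists of a single curve $D$, this curve has at most nodes, and $K$ has degree zero on each of its components. It contains a point that represents $\bar Y$, and its completion at that point is formally smooth over the base change of $\Sigma$. So it suffices to prove (a)--(c) for the locus $m\nu=0$ in $\cP^0$ and each of its components $T_0$.

At any point of $\cP^0$, the last exceptional curve is not a component of $D$. So the ninth center $p_9$ is a smooth point of the image of $D$. Move $p_9$ along that image. We obtain a curve in $\cP^0$ along which $D$ is constant and $\nu$ has non-zero derivative. Multiplication by $m$ is \'etale, so the locus $m\nu=0$ is a smooth divisor, transversal to these curves. This proves (a).

The locus where $D$ is singular is a proper closed subset of $\cP^0$. If it contained $T_0$, then $T_0$ would be one of its components. The curve just described through a general point of $T_0$ would then lie in $T_0$, contrary to transversality. This proves (b).

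Take a point of $T_0$ at which $D$ is smooth. View $D$ as a plane cubic, and the centers as points $p_1,\dots,p_9$ of $D$. If we move the $p_i$ on $D$ and keep their sum fixed, we stay in $T_0$. Suppose that the geometric generic fiber over $T_0$ contains a $(-2)$-curve, of class $\alpha=bh-\sum b_ie_i$ in the standard basis. It is disjoint from $D$, so $\alpha|_D$ is trivial along $T_0$. Hence $\sum b_ip_i$ is constant when $\sum p_i$ is constant, and the $b_i$ are all equal. Together with $\alpha D=0$, this makes $\alpha$ a multiple of $D$, which contradicts $\alpha^2=-2$. This proves (c).

The $m$-torsion of the relative $\Pic^0$ is \'etale, so $\nu$ has order exactly $m$ on $T$. By (b) and (c), the generic fiber over $T$ is a plain Halphen surface of index $m$. By spreading out, the same holds over a dense open subset of $T$.

By (a), $T$ is the spectrum of a power series ring over $k$. So there is a local morphism $\Spec k[[\tau]]\to T$ over $k$ whose generic point lands in this open subset. Let $\cY$ be the induced family. We have $h^0(-mK)=2$ on both of its fibers. So the base point free pencil $|-mK_Y|$ extends to $\cY$ and defines the morphism to $\PP^1_R$.
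\end{proof}

\begin{prop}\label{prop:general}
Let $Y$ be any Halphen surface over $k$, and let $a$ be prime to $\per(C)$. Then $J^a(Y)$ is birational to $Y$ over $k$.
\end{prop}

\begin{proof}
Suppose first that $m=1$. Then $\per(C)\le6$ by Lemmas~\ref{lem:n} and~\ref{lem:jac}. If $\per(C)\neq5$, then $a\equiv\pm1\pmod{\per(C)}$, so $J^a(Y)\cong Y$. If $\per(C)=5$, the same lemmas give $n(Y)=n(J^a(Y))=5$, and both surfaces are $k$-rational.

Suppose now that $m\ge2$. Let $\cY$ be as in Lemma~\ref{lem:deform}, and let $H$ be ample on $\cY$. By the Chinese remainder theorem, we may change $a$ modulo $\per(C)$ so that it is prime to $30\,HF$. This does not change $J^a(Y)$.

Let $\cY'$ be given by Lemma~\ref{lem:moduli}. By Proposition~\ref{prop:plain}, applied over $k((\tau))$, the generic fibers of $\cY$ and $\cY'$ are birational. By Theorem~\ref{thm:KT}, so are the special fibers. These are $Y$ and a surface birational to $J^a(Y)$.
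\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

By Proposition~\ref{prop:general}, it is enough to prove the following statement. Its proof follows the arguments of Kawamata \cite{Ka} and Bridgeland--Maciocia \cite{BM}, with attention to the field of definition.

\begin{prop}\label{prop:partners}
Let $Y$ be a geometrically rational surface, and let $Y'$ be derived equivalent to $Y$. Then at least one of the following holds:
\begin{enumerate}
\item[(i)] $Y'$ is birational to $Y$;
\item[(ii)] $Y$ is a Halphen surface, and $Y'$ is birational to $J^a(Y)$ for some $a$ prime to $\per(C)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Psi:\Db(Y')\to\Db(Y)$ be an equivalence with kernel $P$, and let $W\subset\bar Y'\times\bar Y$ be the support of $P$. The variety $Y'$ has dimension two. It is geometrically connected, because $\Db(\bar Y')\cong\Db(\bar Y)$ is indecomposable.

If one of the two projections of $W$ has a zero-dimensional fiber, then Lemma~\ref{lem:supp}(iii) gives a birational map. It is defined over $k$, since $W$ is $G$-stable. So we assume from now on that all fibers of both projections have positive dimension.

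\medskip\noindent
\emph{Step 1: $Y$ is a Halphen surface.}
Choose an irreducible curve $E\subset\bar Y$ with $K_YE<0$. There is an irreducible surface $S\subset W$ that projects onto $E$. If its image in $\bar Y'$ were a curve $\Gamma$, then $S=\Gamma\times E$. Lemma~\ref{lem:supp}(ii), applied to $\{y\}\times E$, would then give $K_YE=0$. So $S$ maps onto $\bar Y'$.

On the normalization of $S$, a positive multiple of $-K_{Y'}$ becomes the pull-back of an ample divisor on $E$. Hence $-K_{Y'}$ is nef, with self-intersection zero and Iitaka dimension one. In particular $\bar Y'$ contains a curve of negative canonical degree. The same argument with the roles exchanged shows that $-K_Y$ has these three properties.

Such a divisor on a surface is semiample. The fibration it defines has genus one, by adjunction, and has no $(-1)$-curve in a fiber. So $\bar Y$ is a Halphen surface. Its pencil $|-mK_Y|$ is defined over $k$.

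\medskip\noindent
\emph{Step 2: the images of general points.}
By Lemma~\ref{lem:supp}, the support of $P_y$ is connected and $K_Y$ is numerically trivial on it. So it lies in one fiber of $\varphi$. Since $W$ surjects onto $\bar Y$, for general $y$ this support is a smooth non-multiple fiber $F_b$.

The bundle $\omega_Y$ is trivial near $F_b$. For a non-zero sheaf $A$ supported on $F_b$ we have $\chi(A,A)=0$, so Serre duality gives
\[
\dim\Ext^1(A,A)=2\dim\Hom(A,A)\ge2.
\]
Let $A^i$ be the cohomology sheaves of $P_y$, and consider the spectral sequence
\[
E_2^{p,q}=\bigoplus_i\Ext^p(A^i,A^{i+q})\ \Longrightarrow\ \Ext^{p+q}(P_y,P_y).
\]
On a surface the term $E_2^{1,0}$ survives, and $\dim\Ext^1(P_y,P_y)=2$. So $P_y$ is a shift of a single sheaf $A_y$.

This sheaf is simple, so the nilpotent endomorphism given by a local equation of $F_b$ is zero. Thus $A_y$ is a simple sheaf on $F_b$ with one-dimensional support. By \cite{At} it is a stable vector bundle, and it is determined by its rank $r$ and its determinant. Let $a$ be its degree. The numbers $r$ and $a$ do not depend on the general point $y$, because the class of $P_y$ in $K_0(\bar Y)$ is constant.

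\medskip\noindent
\emph{Step 3: the birational map.}
Step 2 also applies to the geometric generic point of $Y'$. The sheaf obtained there is defined over $k(Y')$, since $P$ is defined over $k$. Hence $y\mapsto(b,\det A_y)$ is a rational map $Y'\dashrightarrow J^a(Y)$ over $k$. Distinct points give non-isomorphic sheaves $A_y$. So the map is generically injective, and therefore birational.

Finally, let $\xi=\Psi(\cO_{Y'})$, an object defined over $k$. By \eqref{eq:euler},
\[
\pm1=\chi(\xi,A_y)=a\rk\xi-r\,c_1(\xi)F .
\]
The period of $C$ divides $c_1(\xi)F$, so it is prime to $a$.
\end{proof}

Propositions~\ref{prop:partners} and~\ref{prop:general} together prove Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{AAFH} N. Addington, B. Antieau, S. Frei and K. Honigs, Rational points and derived equivalence, Compos. Math. 157 (2021).

\bibitem{AKW} B. Antieau, D. Krashen and M. Ward, Derived categories of torsors for abelian schemes, Adv. Math. 306 (2017).

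\bibitem{At} M. F. Atiyah, Vector bundles over an elliptic curve, Proc. London Math. Soc. 7 (1957).

\bibitem{AB} A. Auel and M. Bernardara, Semiorthogonal decompositions and birational geometry of del Pezzo surfaces over arbitrary fields, Proc. London Math. Soc. 117 (2018).

\bibitem{BD} M. Bernardara and S. Durighetto, A categorical invariant for geometrically rational surfaces with a conic bundle structure, in: Rationality of Varieties, Progr. Math. 342 (2021).

\bibitem{BO1} A. Bondal and D. Orlov, Reconstruction of a variety from the derived category and groups of autoequivalences, Compos. Math. 125 (2001).

\bibitem{BO2} A. Bondal and D. Orlov, Derived categories of coherent sheaves, Proceedings of the ICM, Vol. II (Beijing, 2002).

\bibitem{Br} T. Bridgeland, Fourier--Mukai transforms for elliptic surfaces, J. Reine Angew. Math. 498 (1998).

\bibitem{BM} T. Bridgeland and A. Maciocia, Complex surfaces with equivalent derived categories, Math. Z. 236 (2001).

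\bibitem{CD} F. Cossec and I. Dolgachev, Enriques Surfaces I, Progr. Math. 76, Birkh\"auser, 1989.

\bibitem{ESS} A. Elagin, J. Schneider and E. Shinder, Atomic decompositions for derived categories of $G$-surfaces, arXiv:2512.05064.

\bibitem{Hu} D. Huybrechts, Fourier--Mukai Transforms in Algebraic Geometry, Oxford Univ. Press, 2006.

\bibitem{HL} D. Huybrechts and M. Lehn, The Geometry of Moduli Spaces of Sheaves, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem{Is} V. A. Iskovskikh, Minimal models of rational surfaces over arbitrary fields, Izv. Akad. Nauk SSSR Ser. Mat. 43 (1979).

\bibitem{Ka} Y. Kawamata, $D$-equivalence and $K$-equivalence, J. Differential Geom. 61 (2002).

\bibitem{KT} M. Kontsevich and Yu. Tschinkel, Specialization of birational types, Invent. Math. 217 (2019).

\bibitem{La} A. Langer, Moduli spaces of sheaves in mixed characteristic, Duke Math. J. 124 (2004).

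\bibitem{Ra} E. M. Rains, Generalized Hitchin systems on rational surfaces, arXiv:1307.4033.

\bibitem{SD} H. P. F. Swinnerton-Dyer, Rational points on del Pezzo surfaces of degree 5, in: Algebraic Geometry, Oslo 1970, Wolters-Noordhoff, 1972.

\bibitem{Ue} H. Uehara, An example of Fourier--Mukai partners of minimal elliptic surfaces, Math. Res. Lett. 11 (2004).

\end{thebibliography}

\end{document}
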